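\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\HC}{\mathcal{H}_\infty}

\begin{document}
\title[Hessian quotient equations with Sobolev right hand side]{Interior $C^2$ estimate for Hessian quotient equations with Sobolev right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spaces $W^{s,p}$, $1<p\leq\infty$, in which a bound on the positive function $f$ yields an interior $C^2$ estimate for admissible solutions of $\left(\frac{\sigma_k}{\sigma_l}\right)(D^2u)=f$, where $1\leq l<k\leq n$ and $k-l\leq 2$. The estimate holds if and only if $sp>n$ and $s\geq 1+\frac lp$. For $\frac{\sigma_3}{\sigma_1}$ in dimension three and $f\in W^{2,p}$, this means $p>\frac32$. The main new tool is a corrector for the set where $f$ is far from Lipschitz.
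\end{abstract}

\maketitle

\section{Introduction}

An interior $C^2$ estimate bounds the Hessian of a solution at a point by lower order quantities nearby. For a nonuniformly elliptic equation there are two questions: whether such an estimate exists, and how much regularity of the data it needs. This paper concerns the second question for the Hessian quotient equation
\begin{align}\label{eq}
\left(\frac{\sigma_k}{\sigma_l}\right)(D^2u)=f(x),\qquad 1\leq l<k\leq n.
\end{align}
Here $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues. A $C^2$ function is called admissible if its Hessian lies in $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\medskip

For the Hessian equation $\sigma_k(D^2u)=f$, the examples of Pogorelov \cite{P} and Urbas \cite{U} leave only the case $k\leq 2$. The estimate for $\sigma_2(D^2u)=1$ is due to Heinz \cite{H} for $n=2$, Warren and Yuan \cite{WY} for $n=3$, Shankar and Yuan \cite{SY} for $n=4$, and Li and Wu \cite{LW1} for all $n$. It was extended to H\"older continuous $f$ by Chen, Zhou and Zhu \cite{CZZ}, and to Dini continuous $f$ by Hung, Liu and Trudinger \cite{HLT}, who introduced a three-point maximum principle for this purpose.

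For equation (\ref{eq}), S. Lu \cite{Lu1} proved the estimate for convex solutions when $(n,k,l)=(3,3,1)$ and $f\in C^{1,1}$. Zhou \cite{Z} obtained it independently, for Lipschitz $f$. In \cite{Lu2}, S. Lu treated $k=n$, $k-l\leq2$, and showed that the estimate is false whenever $k-l\geq 3$. For general $k$ with $k-l\leq 2$, it was proved for convex solutions by Li and Wu \cite{LW2}, for semiconvex solutions by Dong and Zhang \cite{DZ}, and for all admissible solutions with constant $f$ by Qiu and Yan \cite{QY} and Li and Wu \cite{LW3}.

The work closest to ours is that of J. Lu and Yan \cite{LY}, who proved the estimate for admissible solutions with log-Lipschitz $f$. Adapting an example of Ji and Liang \cite{JL}, they also showed that it fails for the modulus of continuity $r|\log r|^{1+\varepsilon}$. In particular, H\"older continuity of $f$ is not enough.

\medskip

The hypothesis of \cite{Lu1} is $f\in W^{2,\infty}$. By Sobolev embedding, the result of \cite{LY} covers $f\in W^{2,n}$, and more generally $f\in W^{s,p}$ with $s\geq 1+\frac np$. Our main result replaces $n$ by $l$ in the last condition, as long as $W^{s,p}$ consists of continuous functions. For noninteger $s$, $W^{s,p}$ denotes the Sobolev--Slobodeckij space, which is a H\"older space if $p=\infty$.

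\begin{theo}\label{main}
Let $1\leq l<k\leq n$ with $k-l\leq 2$. Let $1<p\leq \infty$ and
\begin{align}\label{range}
s>\frac np,\qquad s\geq 1+\frac lp .
\end{align}
Let $f\in W^{s,p}(B_{10})$ with $\inf f>0$, and let $u$ be an admissible solution, or more generally a continuous viscosity solution, of (\ref{eq}) in $B_{10}\subset\R^n$. Then $u\in C^2(B_{10})$ and
\begin{align*}
|D^2u(0)|\leq \exp\Big(C\big(1+\osc_{B_9}u\big)^2\Big),
\end{align*}
where $C$ depends only on $n,s,p$, $\inf f$ and $\|f\|_{W^{s,p}(B_{10})}$.
\end{theo}

The range (\ref{range}) is exact, even for smooth convex solutions.

\begin{theo}\label{sharp}
Let $1\leq l<k\leq n$, $1<p\leq\infty$ and $s>0$. Suppose that (\ref{range}) fails. Then there are smooth functions $u_\varepsilon$, $0<\varepsilon<1$, bounded in $C^1(\overline B_{10})$ and with $D^2u_\varepsilon>0$, such that $f_\varepsilon=\left(\frac{\sigma_k}{\sigma_l}\right)(D^2u_\varepsilon)$ satisfies
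\begin{align*}
C^{-1}\leq f_\varepsilon\leq C,\qquad \|f_\varepsilon\|_{W^{s,p}(B_{10})}\leq C
\end{align*}
with $C$ independent of $\varepsilon$, while $|D^2u_\varepsilon(0)|\to\infty$ as $\varepsilon\to0$.
\end{theo}

\begin{coro}
Let $k-l\leq2$ and $1<p\leq\infty$. The interior $C^2$ estimate for (\ref{eq}) with $f\in W^{2,p}$ holds if and only if $p>\frac n2$ and $p\geq l$. In particular, the norm $\|f\|_{C^{1,1}}$ in the theorem of \cite{Lu1} can be replaced by $\|f\|_{W^{2,p}}$ exactly when $p>\frac32$.
\end{coro}

Theorem \ref{main} does not follow from any condition on the modulus of continuity of $f$. When $s<1+\frac np$, the only modulus available is $r^{s-n/p}$, for which the estimate is false. What matters is the size of the set where $f$ is far from Lipschitz. We measure it by the Hausdorff content
\begin{align*}
\HC^{n-l}(E)=\inf\Big\{\sum_i r_i^{n-l}:\ E\subset\bigcup_iB_{r_i}(x_i)\Big\},
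\end{align*}
and deduce Theorem \ref{main} from the following one-sided criterion.

\begin{theo}\label{general}
Let $1\leq l<k\leq n$ with $k-l\leq2$, let $q>n-l$ and $\Lambda,K\geq1$, and let $\mu(d)=d$ or $\mu(d)=d\log\frac ed$. Let $u\in C^2(\overline B_1)$ be an admissible solution of (\ref{eq}) with $|Du|\leq K$ and $g=f^{\frac1{k-l}}\geq1$. Suppose that there is a continuous function $M\geq0$ on $\overline B_1$ such that
\begin{align}\label{content}
\HC^{n-l}(\{M\geq t\})\leq\Lambda t^{-q}\quad\text{for all } t\geq1,
\end{align}
and
\begin{align}\label{chord}
g(z)-\tau g(x)-(1-\tau)g(y)\leq\Lambda\mu(d)+\tau(1-\tau)M(z)\,d
\end{align}
whenever $x,y\in B_1$, $0<d=|x-y|\leq\frac14$, $0<\tau<1$ and $z=\tau x+(1-\tau)y$. Then $|D^2u(0)|\leq C(n,q,\Lambda,K)$. If $\mu(d)=d$, then $|D^2u(0)|\leq \exp\big(C(n,q,\Lambda)K^2\big)$.
\end{theo}

The case $M=0$ gives the estimate of \cite{LY}. Neither the dimension $n-l$ nor the condition $q>n-l$ can be improved, see Remark \ref{optimal}. We do not claim that the power $K^2$ is optimal. By Sobolev embedding, Theorems \ref{main} and \ref{sharp} also settle the case $p=1$, except for the single space $W^{n,1}$, which we leave open.

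\medskip

Our proof uses the three-point function and the reflected variation of \cite{HLT}, together with a directional ellipticity bound of the kind found in \cite{LY}. These absorb the term $\Lambda\mu(d)$ in (\ref{chord}), but not the term containing $M$, for which we have no pointwise bound. The new step is to construct admissible functions with small gradient whose Hessian quotient is large on a given set of small content. This rests on an Alexandrov type estimate in which $\HC^{n-l}$ takes the place of Lebesgue measure. From these functions we build a corrector and insert it into the three-point function. At separation $d$, the corrector is localized at the scale $d\,\omega'(d)$, where $\omega$ is the modulus of continuity that we seek for $Du$. With this choice, its errors are absorbed by the concavity of $\omega$.

\medskip

Section 2 contains the algebraic facts that we need and a gradient estimate. The corrector is constructed in Section 3. We prove Theorem \ref{general} in Section 4, Theorem \ref{main} in Section 5 and Theorem \ref{sharp} in Section 6.

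\section{Preliminaries}

Throughout the paper we write
\begin{align*}
F=\left(\frac{\sigma_k}{\sigma_l}\right)^{\frac1{k-l}},\qquad g=f^{\frac1{k-l}},
\end{align*}
so that (\ref{eq}) reads $F(D^2u)=g$. A continuous function $u$ is a viscosity solution if $F(D^2\varphi(x))\geq g(x)$ (respectively $\leq g(x)$) whenever an admissible $\varphi$ touches $u$ from above (respectively below) at $x$.

We recall some standard facts, see \cite{CNS,T}. The cone $\Gamma_k$ is convex, is a component of $\{\sigma_k>0\}$, and contains the positive definite matrices. On $\Gamma_k$ we have $|A|\leq C(n)\lambda_{\max}(A)$, and the functions $F$ and $\sigma_j^{1/j}$, $1\leq j\leq k$, are elliptic and concave. Moreover $F$ extends continuously by zero to $\partial\Gamma_k$. By homogeneity,
\begin{align}\label{super}
F(A+B)\geq F(A)+F(B),\qquad A,B\in\overline\Gamma_k.
\end{align}
The Newton--Maclaurin inequalities give
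\begin{align}\label{NM}
\det A\leq C(n)F(A)^{n-l}\sigma_l(A),\qquad A\geq0.
\end{align}

We will use the following special case of a theorem of Trudinger \cite[Theorem 1.1]{T}, combined with Schauder theory.

\begin{lemm}\label{Dirichlet}
Let $B$ be a ball, let $g\in C^\infty(\overline B)$ be positive and let $\varphi\in C^\infty(\partial B)$. Then there is a unique admissible $v\in C^\infty(\overline B)$ with $F(D^2v)=g$ in $B$ and $v=\varphi$ on $\partial B$.
\end{lemm}

Given a unit vector $e$, let $\Rf=I-2e\otimes e$, let $A_{ee}=A(e,e)$, and let $A'$ be the restriction of the quadratic form $A$ to $e^\perp$. Then
\begin{align}\label{rankone}
\sigma_j(A+te\otimes e)=\sigma_j(A)+t\sigma_{j-1}(A').
\end{align}
If $A\in\Gamma_k$, then $\overline A=\frac12(A+\Rf A\Rf)=\operatorname{diag}(A_{ee},A')$ also lies in $\Gamma_k$. Hence $\sigma_j(A')>0$ for $j\leq k-1$, and by concavity
\begin{align}\label{sym}
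F(A)\leq F(\overline A),\qquad \sigma_{k-1}(A)\leq\sigma_{k-1}(\overline A)=\sigma_{k-1}(A')+A_{ee}\sigma_{k-2}(A').
\end{align}

The next lemma is a variant of \cite[Proposition 2.1]{LY}, which builds on \cite{QY}. It is where the assumption $k-l\leq2$ is needed.

\begin{lemm}\label{gain}
Let $k-l\leq2$. There is $c_0=c_0(n)>0$ with the following property. Suppose that $A\in\Gamma_k$, $F(A)\geq1$, $b\geq\max\{1,A_{ee}\}$ and $0\leq t\leq b$. Then
\begin{align*}
A_t=A+te\otimes e-\frac{c_0t}{b^2}I\in\Gamma_k,\qquad F(A_t)\geq F(A).
\end{align*}
\end{lemm}

\begin{proof}
We claim that at every $A\in\Gamma_k$ with $F(A)\geq\frac12$,
\begin{align}\label{direction}
\sum_{i,j}F^{ij}e_ie_j\geq\frac{c(n)}{(1+A_{ee}^+)^2}\sum_iF^{ii}.
\end{align}
Put $\phi=\frac{\sigma_k}{\sigma_l}(A)\geq\frac14$ and $s_j=\sigma_j(A')$. The matrix $\sigma_k^{ij}-\phi\sigma_l^{ij}$ is a positive multiple of $F^{ij}$, and its trace is at most $n\sigma_{k-1}$. In view of (\ref{rankone}), it suffices to show that
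\begin{align*}
J:=s_{k-1}-\phi s_{l-1}\geq \frac{c\,\sigma_{k-1}}{(1+A_{ee}^+)^2}.
\end{align*}
By (\ref{sym}) we may replace $A$ by $\overline A$. Then $\sigma_j=s_j+\lambda s_{j-1}$ with $\lambda=A_{ee}$, and $J=\sigma_l\,\partial_\lambda\frac{\sigma_k}{\sigma_l}$. Newton's inequality gives
\begin{align*}
\partial_\lambda\frac{\sigma_{j+1}}{\sigma_j}=\frac{s_j^2-s_{j+1}s_{j-1}}{\sigma_j^2}\geq\frac{s_j^2}{k\sigma_j^2},\qquad 1\leq j\leq k-1.
\end{align*}
If $l=k-1$, then $J\geq \frac{s_{k-1}^2}{k\sigma_{k-1}}$, and $J>0$ means that $s_{k-1}>\phi s_{k-2}$. If $l=k-2$, the product rule gives $J\geq\frac{s_{k-1}^2+\phi s_{k-2}^2}{k\sigma_{k-1}}$. In both cases
\begin{align*}
J\geq c\,\frac{(s_{k-1}+s_{k-2})^2}{\sigma_{k-1}}.
\end{align*}
Since $\sigma_{k-1}\leq(1+\lambda^+)(s_{k-1}+s_{k-2})$, the claim follows.

Now take $c_0=c(n)/9$. We have $1+(A_t)_{ee}^+\leq3b$. By (\ref{direction}), $F(A_t)$ is nondecreasing in $t$ as long as $A_t\in\Gamma_k$ and $F(A_t)>\frac12$. As $F$ vanishes on $\partial\Gamma_k$, these conditions persist on $[0,b]$.
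\end{proof}

The interior gradient estimate for (\ref{eq}) with Lipschitz $f$ is due to Chen \cite{C}. We need a version which involves only an upper bound for $f$, and we prove it by the method of Ishii and Lions \cite{IL}.

\begin{lemm}\label{gradient}
Let $v\in C^2(B_\rho)$ be admissible with $F(D^2v)\leq\Lambda$. Then
\begin{align*}
|Dv(0)|\leq C(n)\Big(\rho^{-1}\osc_{B_\rho}v+\Lambda\rho\Big).
\end{align*}
\end{lemm}

\begin{proof}
By scaling and homogeneity, we may assume that $\rho=1$, $\osc v\leq1$ and $\Lambda\leq1$. It suffices to show that for $G=G(n)$ large,
\begin{align*}
v(x)-v(y)-G\Big(|x-y|-\frac{|x-y|^2}4\Big)-8|x|^2-8|y|^2\leq0
\end{align*}
on $\overline B_{1/2}\times\overline B_{1/2}$. A positive maximum would be attained at an interior point with $x\neq y$. Let $e=\frac{x-y}{|x-y|}$. Whenever $\xi-\eta$ is parallel to $e$, the second derivative in the direction $(\xi,\eta)$ gives
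\begin{align*}
D^2v(x)(\xi,\xi)-D^2v(y)(\eta,\eta)+\frac G2|\xi-\eta|^2\leq16\left(|\xi|^2+|\eta|^2\right).
\end{align*}
Put $A=\Rf D^2v(x)\Rf\in\Gamma_k$ and $T=\frac G2-16$. Taking $(\xi,\eta)=(e,0)$ and then $\xi=\Rf\eta$, we obtain
\begin{align*}
A_{ee}\leq-T,\qquad A+Te\otimes e\leq D^2v(y)+32I.
\end{align*}
For $0\leq t\leq T$, the matrix $A_t=A+t(e\otimes e-\frac1nI)$ satisfies $(A_t)_{ee}\leq0$. As long as $A_t\in\Gamma_k$, (\ref{rankone}) and (\ref{sym}) give
\begin{align*}
\frac d{dt}\sigma_k(A_t)=\sigma_{k-1}(A_t')-\frac{n-k+1}n\sigma_{k-1}(A_t)\geq0.
\end{align*}
Hence $A_T\in\Gamma_k$. Since $D^2v(y)\geq A_T+(\frac Tn-32)I$, (\ref{super}) yields $1\geq(\frac Tn-32)F(I)$. This is false for large $G$.
\end{proof}

\section{Construction of the corrector}

We begin with an estimate of Alexandrov type. On the contact set, (\ref{NM}) reduces the determinant to $\sigma_l$, whose integral over a ball of radius $r$ is of order $r^{n-l}$.

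\begin{lemm}\label{ABP}
Let $U$ be a finite union of balls $B_{r_i}(x_i)$ with $\sum_ir_i^{n-l}\leq X^{n-l}$. Let $B$ be a ball of radius $\rho$, and let $\psi,v\in C^2(\overline B)$ be admissible functions with $\psi=v$ on $\partial B$. Suppose that
\begin{align*}
F(D^2\psi)\leq2\ \text{ in }B,\qquad F(D^2\psi)<F(D^2v)\ \text{ in }B\setminus U.
\end{align*}
Then $v-\psi\leq C(n)X\rho$ in $B$.
\end{lemm}

\begin{proof}
Let $w=\psi-v$ and write $\min w=-4G\rho$. We may assume that $G>0$. Let $\Sigma$ be the set of $x\in B$ such that $|Dw(x)|\leq G$ and the tangent plane of $w$ at $x$ lies below $w$ on $\overline B$. For $|\xi|\leq G$, the function $w-\xi\cdot x$ attains its minimum in the interior of $B$. Thus $Dw(\Sigma)\supset B_G$.

On $\Sigma$ we have $D^2w\geq0$, so $F(D^2\psi)\geq F(D^2v)+F(D^2w)$ by (\ref{super}). Hence $\Sigma\subset U$, and $F(D^2w)\leq2$ on $\Sigma$. By the area formula and (\ref{NM}),
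\begin{align}\label{a-1}
|B_G|\leq\int_\Sigma\det D^2w\,dx\leq C\sum_i\int_{\Sigma\cap B_{r_i}(x_i)}\sigma_l(D^2w)\,dx.
\end{align}

For $x,y\in\Sigma$ we have $(Dw(x)-Dw(y))\cdot(x-y)\geq0$. Therefore the map $x\mapsto\frac{x-x_i}{r_i}+\frac{Dw(x)}G$ is injective on $\Sigma$. It sends $\Sigma\cap B_{r_i}(x_i)$ into $B_2$, and on $\Sigma$ its Jacobian is
\begin{align*}
\sum_{j=0}^nr_i^{j-n}G^{-j}\sigma_j(D^2w)\geq r_i^{l-n}G^{-l}\sigma_l(D^2w).
\end{align*}
Consequently the $i$-th integral on the right of (\ref{a-1}) is at most $|B_2|G^lr_i^{n-l}$. We conclude that $G^n\leq CG^lX^{n-l}$, that is, $G\leq CX$.
\end{proof}

\begin{lemm}\label{barrier}
Let $0<X\leq1$ and $0<\varepsilon<1$, and let $E\subset\overline B_1$ be compact with $\HC^{n-l}(E)<X^{n-l}$. Then there is an admissible $\psi\in C^\infty(\overline B_4)$ such that
\begin{align*}
F(D^2\psi)\geq1\ \text{ on }E,\qquad|D\psi|\leq C(n,\varepsilon)X^{1-\varepsilon}\ \text{ in }B_3.
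\end{align*}
\end{lemm}

\begin{proof}
Cover $E$ by an open set $U$ as in Lemma \ref{ABP}. Choose $\zeta\in C_c^\infty(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $E$. By Lemma \ref{Dirichlet}, we can solve
\begin{align*}
F(D^2\psi)=\zeta+X\ \text{ in }B_4,\qquad\psi=0\ \text{ on }\partial B_4.
\end{align*}
We estimate $D\psi$ by comparison at every scale, in the manner of Caffarelli's perturbation method \cite[Chapter 8]{CC}.

For a ball $B=B_\rho(x_0)\subset B_4$, let $v$ solve $F(D^2v)=2X$ in $B$ with $v=\psi$ on $\partial B$. By (\ref{super}) and the comparison principle,
\begin{align*}
\psi+\frac X{2F(I)}\left(|x-x_0|^2-\rho^2\right)\leq v.
\end{align*}
Together with Lemma \ref{ABP}, this gives
\begin{align}\label{b-1}
|\psi-v|\leq CX\rho\quad\text{in }B.
\end{align}
For $B=B_4$ we have $v=X(|x|^2-16)/F(I)$, and hence $|\psi|\leq CX$ in $B_4$.

Now let $x_0\in B_3$, $\rho\leq1$ and $\delta\leq\frac12$. Applying Lemma \ref{gradient} to $v$ at the points of $B_{\rho/2}(x_0)$ and using (\ref{b-1}), we get
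\begin{align*}
\osc_{B_{\delta\rho}(x_0)}\psi\leq C\delta\osc_{B_\rho(x_0)}\psi+CX\rho,\qquad C=C(n).
\end{align*}
Fix $\delta$ with $C\delta\leq\frac12\delta^{1-\varepsilon}$. Iterating from $\rho=1$, we find
\begin{align*}
\osc_{B_\rho(x_0)}\psi\leq C(n,\varepsilon)X\rho^{1-\varepsilon},\qquad0<\rho\leq1.
\end{align*}
Finally, Lemma \ref{gradient} for $\psi$ in $B_X(x_0)$ gives $|D\psi(x_0)|\leq C(X^{1-\varepsilon}+X)$.
\end{proof}

We now sum these functions over the level sets of $M$ and localize the sum at a scale $r$.

\begin{prop}\label{corrector}
Let $M\geq0$ be continuous on $\overline B_1$ and satisfy (\ref{content}) with $q>n-l$. There are constants $\gamma\in(0,\frac12]$ and $C_0$, depending only on $n,q,\Lambda$, and a smooth function $\Theta(z,r)$ on $B_1\times(0,1)$ such that
\begin{align}\label{c-1}
|\Theta|\leq C_0r^{1+\gamma},\qquad|D_z\Theta|+|\partial_r\Theta|\leq C_0r^\gamma,
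\end{align}
and
\begin{align}\label{c-2}
D_z^2\Theta+C_0r^{\gamma-1}I\in\Gamma_k,\qquad F\left(D_z^2\Theta+C_0r^{\gamma-1}I\right)\geq M(z).
\end{align}
\end{prop}

\begin{proof}
Since $q>n-l$, we can fix $\varepsilon\in(0,1)$ and $\gamma\in(0,\frac12]$ with $\frac{(1-\varepsilon)q}{n-l}\geq1+2\gamma$. Let
\begin{align*}
E_i=\{M\geq2^i\},\qquad X_i=\left(2\Lambda2^{-iq}\right)^{\frac1{n-l}},
\end{align*}
and fix $i_0\geq0$ with $X_{i_0}\leq1$. For $i\geq i_0$, let $\psi_i$ be given by Lemma \ref{barrier} for $E_i$ and $X_i$. When $E_i$ is empty, which is the case for all large $i$, take $\psi_i=0$ instead. Then $|D\psi_i|\leq C2^{-(1+2\gamma)i}$ in $B_3$.

For $j\geq0$, put $r_j=4^{-j}$ and
\begin{align*}
\Psi_j=\sum_{i\geq i_0+j}2^{i+1}\psi_i.
\end{align*}
Then $D^2\Psi_j\in\overline\Gamma_k$ and $|D\Psi_j|\leq Cr_j^\gamma$ in $B_3$. If $2^i\leq M(z)<2^{i+1}$ for some $i\geq i_0+j$, then $F(D^2\Psi_j(z))\geq2^{i+1}$ by (\ref{super}). Therefore
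\begin{align*}
F(D^2\Psi_j)\geq M-2^{i_0}r_j^{-1/2}\geq M-Cr_j^{\gamma-1}\quad\text{in }B_1.
\end{align*}

Let $\Theta_j=\Psi_j-\Psi_j*\eta_{r_j}$, where $\eta_r$ is a standard mollifier supported in $B_r$. The gradient bound for $\Psi_j$ gives, in $B_1$,
\begin{align*}
|\Theta_j|\leq Cr_j^{1+\gamma},\qquad|D\Theta_j|\leq Cr_j^\gamma,\qquad D^2\Theta_j\geq D^2\Psi_j-Cr_j^{\gamma-1}I.
\end{align*}
After enlarging $C$, the matrix $D^2\Theta_j(z)+Cr_j^{\gamma-1}I$ thus belongs to the convex set $\{A\in\Gamma_k:F(A)\geq M(z)\}$.

Take a smooth partition of unity $\{\chi_j\}_{j\geq0}$ on $(0,1)$, with $\chi_j$ supported in $(r_j/4,4r_j)$ and $|\chi_j'|\leq C/r_j$. Then $\Theta(z,r)=\sum_j\chi_j(r)\Theta_j(z)$ satisfies (\ref{c-1}) and (\ref{c-2}).
\end{proof}

\section{Three-point maximum principle}

In this section we prove Theorem \ref{general}. For $z,h\in\R^n$ and $0\leq\tau\leq1$, write
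\begin{align*}
x=z+(1-\tau)h,\qquad y=z-\tau h,\qquad d=|h|.
\end{align*}
Given a function $W(z,d)$ which is smooth for $d>0$, define
\begin{align*}
Z(z,h,\tau)=\tau u(x)+(1-\tau)u(y)-u(z)-\tau(1-\tau)\,d\,W(z,d).
\end{align*}
The following computation is that of \cite{HLT} and \cite[Lemma 3.1]{LY}, carried out for a general $W$.

\begin{lemm}\label{variation}
Suppose that $Z$ has a local maximum at a point with $h\neq0$ and $0<\tau<1$. Let $e=h/d$ and
\begin{align*}
A=\Rf\left(\tau D^2u(x)+(1-\tau)D^2u(y)\right)\Rf.
\end{align*}
Then $A_{ee}\leq2W_d$, and for every $\xi\in\R^n$,
\begin{align}\label{v-1}
&A(\xi,\xi)+4\Big(\frac Wd-W_d\Big)(\xi\cdot e)^2-4|D_zW|\,|\xi\cdot e|\,|\xi|\\\nonumber
&\qquad\leq\left(D^2u(z)+\tau(1-\tau)\,d\,D_z^2W\right)(\xi,\xi).
\end{align}
\end{lemm}

\begin{proof}
From $D_hZ=0$ we get $Du(x)-Du(y)=(W+dW_d)e$. Fix $h$ and consider the path $(z+t\xi,\,h,\,\tau-t\lambda/d)$, where $\lambda\in\R$. Along it, both $x$ and $y$ move with velocity $\xi'=\xi+\lambda e$. The second derivative of $Z$ at $t=0$ is nonpositive, so
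\begin{align*}
&A(\Rf\xi',\Rf\xi')-2\lambda\Big(\frac Wd+W_d\Big)\xi'\cdot e+2\lambda^2\frac Wd-2(2\tau-1)\lambda\,D_zW\cdot\xi\\
&\qquad\leq\left(D^2u(z)+\tau(1-\tau)\,d\,D_z^2W\right)(\xi,\xi).
\end{align*}
The choice $\xi=0$, $\lambda=1$ gives $A_{ee}\leq2W_d$. The choice $\lambda=-2\xi\cdot e$, for which $\xi'=\Rf\xi$, gives (\ref{v-1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Theta$, $\gamma$ and $C_0$ be as in Proposition \ref{corrector}. In this proof, $C$ denotes constants depending only on $n,q,\Lambda$. We set $N=C_*K$, where $C_*=C_*(n,q,\Lambda)$ will be taken large. The constants $C$ do not depend on $C_*$.

\medskip

{\bf Step 1: Choice of $W$.} Define $d_0\in(0,\frac14)$ by $N\mu(d_0)=\frac13$. For $0<a\leq\frac13$ and $0<d\leq d_0$, put
\begin{align*}
P(d)=a+a^{1-\gamma}(Nd)^\gamma+N\mu(d),\qquad\omega(d)=\int_0^d\frac{dt}{P(t)}.
\end{align*}
The function $P$ is increasing and concave, and $P\leq1$. Since $\int_0^{d_0}\frac{dt}{\mu(t)}=\infty$, we can fix $a$, depending only on $n,q,\Lambda,K$, such that $\omega(d_0)\geq4K$. If $\mu(d)=d$, then $P\leq2(a+Nd)$ and $\omega(d_0)\geq\frac1{2N}\log\frac1{3a}$. In that case we take
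\begin{align}\label{t-0}
a=\tfrac13\exp(-8NK).
\end{align}

Set
\begin{align*}
r(d)=\frac d{P(d)},\qquad\theta(d)=1-\frac a{P(d)}\in(0,1).
\end{align*}
With $t=Nd/a$, we have $Nr\leq\min\{1,t\}$ and $\theta\geq\frac{t^\gamma}{1+t^\gamma}\geq\frac12\min\{1,t\}^\gamma$. Also $0\leq dP'\leq P$ by concavity. Hence
\begin{align}\label{t-1}
r^\gamma\leq2N^{-\gamma}\theta,\qquad0\leq r'\leq\frac1P,\qquad Nd\leq N\mu(d)\leq\theta P.
\end{align}
Since $d\mu'(d)\geq\frac12\mu(d)$ for $d\leq\frac14$, we have $dP'\geq\gamma(P-a)=\gamma\theta P$. Using $P(d)-P(t)\geq(d-t)P'(d)$, we obtain
\begin{align}\label{t-2}
\frac\omega d-\omega'\geq\frac1d\int_0^d\frac{P(d)-P(t)}{P(d)^2}\,dt\geq\frac{dP'}{2P^2}\geq\frac{\gamma\theta}{2P}.
\end{align}

We now define
\begin{align*}
W(z,d)=\omega(d)-\Theta(z,r(d))+8K|z|^2.
\end{align*}
By (\ref{c-1}) and (\ref{t-1}), if $C_*$ is large then
\begin{align*}
\frac{|\Theta|}d+|\partial_r\Theta|\,r'\leq\frac{2C_0r^\gamma}P\leq\frac{\gamma\theta}{4P}.
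\end{align*}
Together with (\ref{t-2}) and $\omega\geq d/P$, this gives
\begin{align}\label{t-3}
|\Theta|\leq\frac\omega2,\qquad W_d\leq\frac2P,\qquad\frac Wd-W_d\geq\frac{\gamma\theta}{4P}+\frac{8K|z|^2}d.
\end{align}

\medskip

{\bf Step 2: $Z\leq0$ for $|z|\leq\frac12$, $|h|\leq d_0$ and $0\leq\tau\leq1$.} The function $Z$ extends continuously to this compact set, and it vanishes when $\tau(1-\tau)d=0$. Suppose that its maximum is positive. Since
\begin{align*}
\tau u(x)+(1-\tau)u(y)-u(z)\leq2K\tau(1-\tau)d,
\end{align*}
at a maximum point we have $\frac12\omega(d)+8K|z|^2\leq W<2K$. Thus $d<d_0$ and $|z|<\frac12$, and Lemma \ref{variation} applies. By concavity, $A\in\Gamma_k$ and
\begin{align}\label{t-4}
F(A)\geq\tau g(x)+(1-\tau)g(y)\geq1.
\end{align}

We have $|D_zW|\leq16K|z|+C_0r^\gamma$, so
\begin{align*}
4|D_zW|\,|\xi\cdot e|\,|\xi|\leq\Big(\frac{32K|z|^2}d+\frac{\gamma\theta}{2P}\Big)(\xi\cdot e)^2+\Big(32Kd+\frac{CPr^{2\gamma}}\theta\Big)|\xi|^2.
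\end{align*}
Let $B=D_z^2\Theta+C_0r^{\gamma-1}I$. Then $D_z^2W=(16K+C_0r^{\gamma-1})I-B$. Note also that $dr^{\gamma-1}=Pr^\gamma$. Inserting these facts and (\ref{t-3}) into (\ref{v-1}), and then using (\ref{t-1}), we find
\begin{align}\label{t-5}
A+\frac{\gamma\theta}{2P}e\otimes e+\tau(1-\tau)d\,B&\leq D^2u(z)+C\Big(Kd+Pr^\gamma+\frac{Pr^{2\gamma}}\theta\Big)I\\\nonumber
&\leq D^2u(z)+C\Big(\frac KN+N^{-\gamma}\Big)\theta P\,I.
\end{align}

Since $A_{ee}\leq2W_d\leq\frac4P$, we may apply Lemma \ref{gain} with $b=\frac4P$ and $t=\frac{\gamma\theta}{2P}$. With $c_1=c_0\gamma/32$, it shows that
\begin{align*}
\widehat A=A+\frac{\gamma\theta}{2P}e\otimes e-c_1\theta P\,I\in\Gamma_k,\qquad F(\widehat A)\geq F(A).
\end{align*}
If $C_*$ is large, (\ref{t-5}) implies
\begin{align*}
D^2u(z)\geq\widehat A+\tau(1-\tau)d\,B+\frac{c_1}2\theta P\,I.
\end{align*}
We apply $F$ and use (\ref{super}), (\ref{t-4}), (\ref{c-2}) and (\ref{t-1}) to get
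\begin{align*}
g(z)\geq\tau g(x)+(1-\tau)g(y)+\tau(1-\tau)M(z)\,d+\frac{c_1}2F(I)N\mu(d).
\end{align*}
For large $C_*$ this contradicts (\ref{chord}).

\medskip

{\bf Step 3: Conclusion.} Take $z=0$, $\tau=\frac12$ and $h=de$, where $e$ is any unit vector. Since $W(0,d)\leq\frac32\omega(d)\leq\frac{3d}{2a}$, Step 2 gives
\begin{align*}
\frac{u(de/2)+u(-de/2)}2-u(0)\leq\frac{3d^2}{8a}.
\end{align*}
Letting $d\to0$, we obtain $u_{ee}(0)\leq3/a$. Hence $|D^2u(0)|\leq C/a$. When $\mu(d)=d$, (\ref{t-0}) gives the bound $\exp(CK^2)$.
\end{proof}

\section{Proof of the main theorem}

We first check that functions in $W^{s,p}$ satisfy the hypotheses of Theorem \ref{general}. The function $M$ will be a power of a fractional maximal function, whose level sets are estimated by the classical covering argument. The endpoint $s=1+\frac lp$ can be reached because (\ref{chord}) involves only second differences of $g$.

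\begin{lemm}\label{Sobolev}
Let $1<p\leq\infty$ and assume (\ref{range}). Let $f\in C^\infty(\overline B_2)$ with $f\geq1$. Then (\ref{content}) and (\ref{chord}) hold with $\mu(d)=d$, for some continuous $M\geq0$ and some $q>n-l$ and $\Lambda$ which depend only on $n,l,s,p$ and an upper bound for $\|f\|_{W^{s,p}(B_2)}$.
\end{lemm}

\begin{proof}
If $p=\infty$, then $g$ is Lipschitz and we take $M=0$. Let $p<\infty$. Decreasing $s$ within the range (\ref{range}) if necessary, we may assume that
\begin{align*}
\alpha:=s-\frac np\in(0,1).
\end{align*}
Then $\|f\|_{C^\alpha(B_2)}\leq C$. The second condition in (\ref{range}) says that
\begin{align}\label{s-0}
(1-\alpha)p\leq n-l.
\end{align}

Let $m\geq1$ be the largest integer less than $s$. Define a measure $\nu$ on $B_2$ by $d\nu=|D^sf|^pdx$ if $s$ is an integer, and by
\begin{align*}
d\nu=\left(\int_{B_2}\frac{|D^mf(x)-D^mf(y)|^p}{|x-y|^{n+(s-m)p}}\,dy\right)dx
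\end{align*}
otherwise. Then $\nu(B_2)\leq C$. For $z\in\overline B_1$, put
\begin{align*}
M_0(z)=1+\sup_{0<R\leq1}R^{\alpha-1}\nu(B_R(z))^{1/p}.
\end{align*}
As $f$ is smooth, $\nu$ has a bounded density, so the expression under the supremum is continuous in $(z,R)$ and is $O(R^{s-1})$ as $R\to0$. Hence $M_0$ is continuous.

\medskip

{\bf Step 1: Level sets of $M_0$.} If $M_0(z)\geq t\geq4$, then $\nu(B_R(z))\geq(t/2)^pR^{(1-\alpha)p}$ for some $R\leq1$. By Vitali's lemma, there are disjoint balls $B_{R_i}(z_i)$ of this kind such that the balls $B_{5R_i}(z_i)$ cover $\{M_0\geq t\}$. Thus $\sum_iR_i^{(1-\alpha)p}\leq Ct^{-p}$. By (\ref{s-0}),
\begin{align}\label{s-1}
\HC^{n-l}(\{M_0\geq t\})\leq C\Big(\sum_iR_i^{(1-\alpha)p}\Big)^{\frac{n-l}{(1-\alpha)p}}\leq Ct^{-\frac{n-l}{1-\alpha}}.
\end{align}
The resulting bound is trivially true for $0<t<4$ as well.

\medskip

{\bf Step 2: Affine approximation.} Fix $z\in B_1$ and write $M_0=M_0(z)$. We claim that for each $0<R\leq1$ there is an affine function $L_R$ with
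\begin{align}\label{s-2}
|g-L_R|\leq CM_0R\quad\text{in }\overline B_R(z).
\end{align}
It suffices to consider $R=R_j=2^{-j}$. By the Poincar\'e and Morrey inequalities and scaling, there are polynomials $Q_j$ of degree at most $m$ such that
\begin{align*}
|f-Q_j|\leq CR_j^\alpha\,\nu(B_{R_j}(z))^{1/p}\leq CM_0R_j\quad\text{in }B_{R_j}(z).
\end{align*}
Hence $|Q_j-Q_{j-1}|\leq CM_0R_j$ in $B_{R_j}(z)$ for $j\geq0$, where $Q_{-1}=0$. Since the degrees are bounded, in the same ball we have
\begin{align*}
|D(Q_j-Q_{j-1})|\leq CM_0,\qquad|D^2(Q_j-Q_{j-1})|\leq CM_0R_j^{-1}.
\end{align*}
Summing, we get $|DQ_j|\leq CM_0(j+1)$ and $|D^2Q_j|\leq CM_0R_j^{-1}$ in $B_{R_j}(z)$. So the first order Taylor polynomial of $Q_j$ at $z$ is within $CM_0R_j$ of $f$ in this ball. This proves (\ref{s-2}) if $k-l=1$.

If $k-l=2$, then $g=\sqrt f$, and in $B_{R_j}(z)$ we have
\begin{align*}
\Big|g-g(z)-\frac{f-f(z)}{2g(z)}\Big|\leq|f-f(z)|^2\leq CR_j^\alpha\cdot M_0(j+1)R_j\leq CM_0R_j.
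\end{align*}
Thus (\ref{s-2}) follows from the corresponding statement for $f$.

\medskip

{\bf Step 3: The inequality (\ref{chord}).} By symmetry, assume that $\tau\leq\frac12$. Let $h=x-y$. Applying (\ref{s-2}) with $R=d$ and $R=\tau d$, we get
\begin{align*}
|g(x)-g(z)-(1-\tau)DL_d\cdot h|&\leq CM_0d,\\
|g(y)-g(z)+\tau DL_{\tau d}\cdot h|&\leq CM_0\tau d.
\end{align*}
By (\ref{s-2}) we also have $|DL_R-DL_{R'}|\leq CM_0$ for $\frac R2\leq R'\leq R$. Hence $|DL_d-DL_{\tau d}|\leq CM_0\log\frac1\tau$. Combining these bounds with Young's inequality, we obtain
\begin{align*}
|g(z)-\tau g(x)-(1-\tau)g(y)|&\leq CM_0\,\tau d\log\frac1\tau\\
&\leq C\tau d\Big(M_0^{1+\alpha}+\big(\log\tfrac1\tau\big)^{1+\frac1\alpha}\Big)\\
&\leq C\tau(1-\tau)M_0^{1+\alpha}d+Cd.
\end{align*}
This is (\ref{chord}) with $M=CM_0^{1+\alpha}$. By (\ref{s-1}), condition (\ref{content}) holds with $q=\frac{n-l}{1-\alpha^2}>n-l$.
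\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $u$ by a constant, we may assume that $f\geq1$. By mollification, we find $f_j\in C^\infty(\overline B_8)$ with $f_j\geq1$, $\|f_j\|_{W^{s,p}(B_8)}\leq C$ and $f_j\to f$ uniformly. Choose $\varphi_j\in C^\infty(\partial B_8)$ converging uniformly to $u$. Let $u_j$ be the smooth admissible solution in $B_8$ with right hand side $f_j$ and boundary values $\varphi_j$, given by Lemma \ref{Dirichlet}.

Fix $0<\varepsilon<1$. For large $j$ we have
\begin{align*}
F\big((1-\varepsilon)D^2u_j\big)<g<F\big((1+\varepsilon)D^2u_j\big).
\end{align*}
Hence $u-(1-\varepsilon)u_j$ has no interior maximum and $u-(1+\varepsilon)u_j$ has no interior minimum. Letting $j\to\infty$ and then $\varepsilon\to0$, we see that $u_j\to u$ uniformly in $\overline B_8$.

By Lemma \ref{gradient}, for large $j$ we have $|Du_j|\leq K:=C(1+\osc_{B_9}u)$ in $B_2$. We apply Lemma \ref{Sobolev} and Theorem \ref{general} on the unit balls centered at points of $B_1$, and obtain
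\begin{align*}
|D^2u_j|\leq\exp(CK^2)\quad\text{in }B_1.
\end{align*}
Since $F(D^2u_j)\geq1$, these Hessians stay in a compact subset of $\Gamma_k$. The infimum of the tangent planes of $F$ at points of this set is a concave, uniformly elliptic operator which agrees with $F$ there. The $f_j$ are uniformly H\"older continuous. By the Evans--Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC}, the $u_j$ are bounded in $C^{2,\beta}(B_{1/2})$ for some $\beta>0$.

It follows that $u\in C^{2,\beta}(B_{1/2})$ and $|D^2u(0)|\leq\exp(CK^2)$. By translation and scaling, $u$ is $C^2$ near every point of $B_{10}$.
\end{proof}

\section{Counterexamples}

We give one family of examples for each condition in (\ref{range}). The first is an $l$-dimensional analogue of the one-dimensional examples in \cite{JL,LY}. The following lemma will be used to bound the Sobolev norms.

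\begin{lemm}\label{norm}
Let $s>1$, $1<p<\infty$, $1\leq n'\leq n$ and $0<\varepsilon<1$. Put $x'=(x_1,\dots,x_{n'})$ and $\rho=(\varepsilon^2+|x'|^2)^{1/2}$. Let $w$ be a positive nondecreasing function on $(0,16]$ with
\begin{align}\label{n-1}
\sum_{i\geq-4}2^{i(sp-n')}w(2^{-i})^p<\infty.
\end{align}
Suppose that $|f|\leq C_0$ and $|D^jf|\leq C_j\rho^{-j}w(\rho)$ in $B_{10}$ for all $j\geq1$. Then $\|f\|_{W^{s,p}(B_{10})}$ is bounded independently of $\varepsilon$.
\end{lemm}

\begin{proof}
The set $\{\rho\leq2^{-i}\}\cap B_{10}$ has measure at most $C2^{-in'}$. Hence (\ref{n-1}) gives $\int_{B_{10}}\rho^{-sp}w(\rho)^pdx\leq C$. This bounds the $L^p$ norms of all derivatives of order at most $s$.

Let $s=m+\delta$ with $m\geq1$ an integer and $0<\delta<1$. We must bound
\begin{align*}
\int_{B_{10}}\int_{B_{10}}\frac{|D^mf(x)-D^mf(y)|^p}{|x-y|^{n+\delta p}}\,dx\,dy,
\end{align*}
and by symmetry we may restrict to $\rho(y)\leq\rho(x)$. Where $|x-y|\leq\frac12\rho(x)$, the numerator is at most $C\big(\rho(x)^{-m-1}w(\rho(x))|x-y|\big)^p$, and we integrate in $y$ first. Elsewhere we have $|x-y|>\frac12\rho(x)\geq\frac12\rho(y)$. There we bound the numerator by $C|D^mf(x)|^p+C|D^mf(y)|^p$ and integrate each term in the other variable first. Both regions contribute at most $C\int_{B_{10}}\rho^{-sp}w(\rho)^pdx$.
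\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
All constants below are independent of $\varepsilon$.

\medskip

{\bf Case A:} $s<1+\frac lp$.

\medskip

If $p<\infty$, we may increase $s$ and assume that $s>1$. Fix $\beta\in(0,1)$ with $\beta>s-\frac lp$. Write $x=(x',x'')\in\R^l\times\R^{n-l}$ and $\rho=(\varepsilon^2+|x'|^2)^{1/2}$, and set
\begin{align*}
u_\varepsilon=\rho^{2-\beta}+\frac12|x''|^2.
\end{align*}
These functions are bounded in $C^1(\overline B_{10})$, and
\begin{align*}
D^2_{x'}u_\varepsilon=(2-\beta)\rho^{-\beta}\Big(I-\beta\frac{x'\otimes x'}{\rho^2}\Big)>0.
\end{align*}
In particular $|D^2u_\varepsilon(0)|\geq\varepsilon^{-\beta}$.

The matrix $T=(D^2_{x'}u_\varepsilon)^{-1}$ is a smooth function of $(\varepsilon,x')\neq0$, homogeneous of degree $\beta$. Thus $|D^jT|\leq C_j\rho^{\beta-j}$ for $j\geq0$. Multiplying $\sigma_k(D^2u_\varepsilon)$ and $\sigma_l(D^2u_\varepsilon)$ by $\det T$, we find
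\begin{align*}
f_\varepsilon=\frac{\sum_{i=0}^l\binom{n-l}{k-l+i}\sigma_i(T)}{\sum_{i=0}^l\binom{n-l}i\sigma_i(T)}.
\end{align*}
The numerator and the denominator are polynomials in $T$, and both are at least $1$. Therefore
\begin{align*}
C^{-1}\leq f_\varepsilon\leq C,\qquad|D^jf_\varepsilon|\leq C_j\rho^{\beta-j},\quad j\geq1.
\end{align*}
If $p=\infty$, this bounds $f_\varepsilon$ in $C^\beta\subset W^{s,\infty}$. If $p<\infty$, we apply Lemma \ref{norm} with $n'=l$ and $w(t)=t^\beta$. Condition (\ref{n-1}) holds because $sp-l<\beta p$.

\medskip

{\bf Case B:} $1+\frac lp\leq s\leq\frac np$.

\medskip

Here $p<\infty$ and $s>1$. Let $\rho=(\varepsilon^2+|x|^2)^{1/2}$ and $\ell=\log(R_0/\rho)$, where $R_0$ is so large that $\log(R_0/16)\geq3$. Set
\begin{align*}
u_\varepsilon=\frac12|x|^2+\frac12x_1^2\log\ell.
\end{align*}
These functions are bounded in $C^1(\overline B_{10})$. Since $|D^j\log\ell|\leq C_j\rho^{-j}\ell^{-1}$ for $j\geq1$, we have
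\begin{align*}
D^2u_\varepsilon=I+E+(\log\ell)\,e_1\otimes e_1,\qquad|D^jE|\leq C_j\rho^{-j}\ell^{-1},\quad j\geq0,
\end{align*}
with $C_j$ independent of $R_0$. Fix $R_0$ so that $|E|\leq\frac12$ in $\overline B_{10}$. Then $D^2u_\varepsilon>0$ and $|D^2u_\varepsilon(0)|\geq\log\log(R_0/\varepsilon)$.

By (\ref{rankone}) with $e=e_1$,
\begin{align*}
f_\varepsilon=\frac{\sigma_{k-1}((I+E)')+t\,\sigma_k(I+E)}{\sigma_{l-1}((I+E)')+t\,\sigma_l(I+E)},\qquad t=\frac1{\log\ell}.
\end{align*}
As $l\geq1$, the right hand side is a smooth positive function of $(t,E)$ on the compact set $\{0\leq t\leq1,\ |E|\leq\frac12\}$. Therefore
\begin{align*}
C^{-1}\leq f_\varepsilon\leq C,\qquad|D^jf_\varepsilon|\leq C_j\rho^{-j}\ell^{-1},\quad j\geq1.
\end{align*}
We apply Lemma \ref{norm} with $n'=n$ and $w(t)=1/\log(R_0/t)$. Condition (\ref{n-1}) holds because $sp\leq n$ and $p>1$.
\end{proof}

\begin{rema}\label{optimal}
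The same examples, multiplied by a constant so that $g\geq1$, show that (\ref{content}) is sharp in two ways.

In Case B we have $|g(x)-g(z)|\leq C|x-z|/\rho(z)$. So (\ref{chord}) holds with $M=C/\rho$, and $\HC^{n-l}(\{M\geq t\})\leq Ct^{-(n-l)}$. Hence Theorem \ref{general} is false for $q=n-l$.

In Case A, (\ref{chord}) holds with $M=C\rho^{\beta-1}$. For $0<\delta\leq l$, the $(n-l+\delta)$-dimensional content of $\{M\geq t\}$ is at most $Ct^{-\delta/(1-\beta)}$, and $\beta$ may be taken arbitrarily close to $1$. Hence $\HC^{n-l}$ cannot be replaced by a content of higher dimension, however large $q$ is.
\end{rema}

\end{document}
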